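# Thermodynamics of the integrable chiral Potts chain: Phase diagram, central charge and periodic free parafermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fused $\tau_j$ matrices of the chiral Potts model obey a closed T-system. We show that, for conjugate vertical rapidities, this system singles out the largest eigenvalue, with no assumption about zeros or strings. This gives the free energy of the Hermitian integrable $N$-state chain at every temperature, for all $N$, couplings and chiral angles. We then determine the ground-state energy and the exact boundary of the massless phase. In particular, for $N\ge3$ the superintegrable chain is massless in a single window of couplings around the self-dual point. At the Fateev–Zamolodchikov point we prove the low-temperature law corresponding to central charge $2(N-1)/(N+2)$. As a byproduct, we find the ground-state energy of Baxter's free-parafermion chain with periodic boundary conditions.

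## 1. Introduction

The integrable chiral Potts model [1, 2] has a quantum chain whose ground state can be displaced by level crossings. The functional relations of Baxter, Bazhanov and Perk [3], which Au-Yang and Perk [4] rederived and applied to CSOS models, hold for every eigenvalue of the transfer matrices. They do not say which eigenvalue is the largest. We settle this for a class of rapidities that suffices for the entire thermodynamics of the chain.

### 1.1. The quantum chain and its level crossings

Let $\omega=e^{2\pi i/N}$, $N\ge2$, and let $Z_J$ and $X_J$ be the clock and shift matrices at site $J$ of a ring of $M$ sites. The Hermitian integrable chain is

$$H=-\sum_{J=1}^M\sum_{n=1}^{N-1}\big[h_n(Z_JZ_{J+1}^\dagger)^n+\bar h_nX_J^n\big],\qquad h_n=\frac{e^{i(2n-N)\phi/N}}{\sin(\pi n/N)},\quad \bar h_n=\frac{k'e^{i(2n-N)\bar\phi/N}}{\sin(\pi n/N)},\tag{1.1}$$

with real angles satisfying $\cos\phi=k'\cos\bar\phi$. We take $0\le\phi\le\pi$ and $0<k'\le1$; Kramers–Wannier duality gives $k'>1$. Replacing $X$ by $X^{-1}$ is a unitary equivalence. The superintegrable chain [5] has $\phi=\bar\phi=\pi/2$. The Fateev–Zamolodchikov (FZ) chain [6] has $k'=1$ and $\phi=\bar\phi=0$.

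For $N=3$, Albertini, McCoy and Perk [7] found that an excitation energy of the superintegrable chain is negative when $0.9013<k'<1/0.9013$, and they described the resulting massless incommensurate phase. McCoy and Roan [8] studied the excitations of the general chain. These analyses assume patterns of Bethe roots, and a one-particle calculation cannot exclude an earlier crossing by some other state. This matters for exact results on the ferromagnetic states, such as [9], which describe the ground state only where no crossing has occurred.

### 1.2. Functional relations at positive temperature

The quantum transfer matrix [10] reduces the free energy to one eigenvalue. T-systems convert that eigenvalue into integral equations, provided its zeros avoid certain strips [11, 12]. This property is usually taken from numerical work. For the XXZ chain the method was made rigorous at high temperature in [13]. The thermodynamics of the critical three-state Potts chain was derived from the string hypothesis in [14]. We know of no earlier formula for the free energy of (1.1) in general.

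The equations below have the $D_N$ shape familiar from the XXZ chain at a root of unity [12], and contraction arguments for such equations appear in [15]. The new step is that the absolute values of *every* eigenvalue form a subsolution of one monotone system, whose solution is itself an eigenvalue.

### 1.3. The free energy

Define the kernels

$$s(\theta)=\frac{N}{4\pi\cosh(N\theta/2)},\qquad K_j(\theta)=\frac{1}{2\pi}\frac{\sin(j\pi/N)}{\cosh\theta+\cos(j\pi/N)}\quad(0\le j<N),\tag{1.2}$$

and let $K_N$ be the delta function. With $x=\pi\xi/N$, their Fourier transforms at $\xi$ are $1/(2\cosh x)$ and $\sinh jx/\sinh Nx$. Hence $\int s=1/2$, $\int K_j=j/N$ and $K_j=s*(K_{j-1}+K_{j+1})$. Put $\rho_\pm=\sin\phi\pm k'\sin\bar\phi\ge0$ and

$$w=\frac{\big(\rho_+^2+2(1+k'^2)e^{N\theta}+\rho_-^2e^{2N\theta}\big)^{1/2}}{1+e^{N\theta}},\qquad e_\pm=Nw\pm4\pi s\cos\phi,\qquad \nu_\pm=\frac{s\,e_\pm}{Nw}.\tag{1.3}$$

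Since $\rho_+\rho_-=1-k'^2$, we have $Nw\ge4\pi s$, so $e_\pm\ge0$.

**Theorem 1.** *For every $\beta=1/T>0$, the equations*

$$\begin{gathered}r_0=0,\qquad r_j=s*\log(1+e^{r_{j-1}+r_{j+1}})\quad(1\le j\le N-2),\\ r_{N-1}=s*(\ell_++\ell_-),\qquad \ell_\pm=\log(1+e^{r_{N-2}\mp\beta e_\pm})\end{gathered}\tag{1.4}$$

*have exactly one bounded real solution, and iteration converges to it. The free energy per site of (1.1) is*

$$f=\gamma_N\cos\phi-T\int(\nu_+\ell_++\nu_-\ell_-)\,d\theta,\qquad \gamma_N=-\frac2\pi\Big[N-1+\int_{-\infty}^\infty\frac{N\coth Nx-\coth x}{\sinh2x}\,dx\Big].\tag{1.5}$$

For the superintegrable chain this is simply $f=-T\,r_{N-1}(0)$.

### 1.4. Phase diagram and central charge

Write $K=K_{N-2}$. As $\int K<1$, for any continuous function $\varepsilon$ bounded below there is a unique bounded solution of

$$g=\max(0,\;K*g-\varepsilon).\tag{1.6}$$

It vanishes identically if and only if $\varepsilon\ge0$. The set where $g>0$ is the Fermi sea.

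**Theorem 2.** *Let $\varepsilon=e_+-K*e_-$. The ground-state energy per site of (1.1) is*

$$\mathcal E=\mathcal E_F-\int(\nu_+g+\nu_-K*g),\qquad \mathcal E_F=\gamma_N\cos\phi-\int\nu_-(e_-+K*e_-).\tag{1.7}$$

1. *If $k'<1$ and $\inf\varepsilon>0$, then $\mathcal E=\mathcal E_F$ and $\mathcal E-f=O(e^{-c/T})$ for some $c>0$.*
2. *If $0<\phi<\pi$ and $\inf\varepsilon<0$, then $\mathcal E<\mathcal E_F$ and $\mathcal E-f\ge cT^2$ for some $c>0$ and small $T$.*
3. *Case 1 holds on the whole line $\bar\phi=0$, $k'<1$. For $N\ge3$, case 2 holds in a neighbourhood of every point with $k'=1$ and $0<\phi<\pi$.*
4. *For the superintegrable chain with $N\ge3$ there is a unique $k'_c\in(0,1)$ at which $\inf\varepsilon=0$. Case 1 holds for $k'<k'_c$ and case 2 for $k'_c<k'\le1$.*

We call case 1 massive and case 2 massless. For the superintegrable chain, $\mathcal E_F=-N\int K_{N-1}w$ is analytic for $k'<1$, so $\mathcal E$ is singular at $k'_c$. By duality the massless window is $k'_c<k'<1/k'_c$. Numerically $k'_c\approx0.90$ for $N=3$, in agreement with [7].

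**Theorem 3.** *For the FZ chain, as $T\to0$,*

$$f=\gamma_N-\frac{\pi}{6N}\cdot\frac{2(N-1)}{N+2}\,T^2+o(T^2).\tag{1.8}$$

This is the conformal law $-\pi cT^2/6v$, with the sound velocity $v=N$ given by the Bethe ansatz [16] and the central charge of the $\mathbb Z_N$ parafermion theory [17].

### 1.5. Baxter's chain with periodic boundary conditions

Baxter [18] solved the non-Hermitian chain

$$H_B=-\sum_{J=1}^L(Z_JZ_{J+1}^\dagger+\kappa X_J)\tag{1.9}$$

with open boundaries, where it consists of free parafermions [19]. Its ground-state energy per site is then $-\langle\xi\rangle$, where

$$\xi=(1+\kappa^N+2\kappa^{N/2}\cos u)^{1/N},\qquad\langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi(\,\cdot\,)\,du.$$

Alcaraz and Batchelor [20] observed numerically that periodic boundaries can change this bulk energy. To our knowledge the periodic value has not been found. Let $\varpi=e^{i\pi/N}$.

**Theorem 4.** *Let $0<\kappa\le1$ and $L\ge2$. The periodic chain (1.9) has a real eigenvalue $E_L$ such that every eigenvalue has real part at least $E_L$, and*

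$$\lim_{L\to\infty}\frac{E_L}{L}=-\langle\xi\rangle-\frac{\sin(\pi/N)}{\pi}\int g(\theta)e^{-\theta}d\theta,\tag{1.10}$$

*where $g$ solves (1.6) with*

$$\varepsilon(\theta)=\big\langle\log|e^{-\theta}-\varpi\xi|^2\big\rangle-\log\kappa.\tag{1.11}$$

*The periodic and open energies agree for $\kappa\le\sin^2(\pi/N)$. For $N\ge3$ the periodic energy is strictly lower at and near $\kappa=1$.*

### 1.6. Outline of the paper

In section 2 we write the functional relations in a form with nonnegative coefficients. In section 3 we find the largest eigenvalues for every finite width. Theorem 1 is proved in section 4, theorems 2 and 3 in section 5, and theorem 4 in section 6. Two explicit calculations are placed in the appendices.

## 2. Functional relations for conjugate vertical rapidities

### 2.1. The transfer matrices

Let $0<k'<1$ and $k=(1-k'^2)^{1/2}$. A rapidity is a triple $(x,y,\mu)$ with

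$$kx^N=1-k'/\lambda,\qquad ky^N=1-k'\lambda,\qquad\lambda=\mu^N,\qquad t=xy.\tag{2.1}$$

The weights are

$$W_{pq}(n)=\Big(\frac{\mu_p}{\mu_q}\Big)^n\prod_{j=1}^n\frac{y_q-\omega^jx_p}{y_p-\omega^jx_q},\qquad \overline W_{pq}(n)=(\mu_p\mu_q)^n\prod_{j=1}^n\frac{\omega x_p-\omega^jx_q}{y_q-\omega^jy_p}.\tag{2.2}$$

On a periodic row of $L$ spins, with alternating vertical rapidities $p$ and $p'$, let

$$\begin{aligned}T_q(\sigma,\sigma')&=\prod_JW_{pq}(\sigma_J-\sigma_J')\overline W_{p'q}(\sigma_{J+1}-\sigma'_J),\\ \hat T_q(\sigma,\sigma')&=\prod_J\overline W_{pq}(\sigma_J-\sigma_J')W_{p'q}(\sigma_J-\sigma'_{J+1}),\end{aligned}\tag{2.3}$$

and $V_q=T_q\hat T_q$. These matrices depend on $q$ only through $x_q$ and $y_q$. Let $\mathcal X$ shift all spins by one.

We use the following results of [3], in the normalization of [4, appendices A.7 and B]; see also [21].

There are matrix polynomials $\tau_j(t)$ of degree at most $(j-1)L$, with $\tau_0=0$ and $\tau_1=1$. Their coefficients are continuous in $p$ and $p'$ when $y_py_{p'}\ne0$. All $\tau_j(t)$, all products $T_q\hat T_r$ and $\mathcal X$ commute. Also $T_q\hat T_r=c^LT_r\hat T_q$ and $\hat T_qT_r=c^{-L}\hat T_rT_q$, with a scalar $c$ independent of $L$. Hence

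$$V_qV_r=c^{-L}(T_q\hat T_r)^2=(T_q\hat T_r)(T_r\hat T_q).\tag{2.4}$$

With

$$z(t)=\Big[\frac{\omega\mu_p\mu_{p'}(t_p-t)(t_{p'}-t)}{y_p^2y_{p'}^2}\Big]^L,\qquad\alpha(\lambda)=\Big[\frac{k'(1-\lambda_p\lambda)(1-\lambda_{p'}\lambda)}{k^2\lambda\,y_p^Ny_{p'}^N}\Big]^L,\tag{2.5}$$

the T-system and its closure are

$$\tau_j(\omega t)\tau_j(t)=\tau_{j-1}(\omega t)\tau_{j+1}(t)+\prod_{i=1}^{j-1}\mathcal Xz(\omega^it)\qquad(2\le j\le N),\tag{2.6}$$

$$\tau_{N+1}(t_q)=\mathcal Xz(t_q)\tau_{N-1}(\omega t_q)+\alpha(\lambda_q)+\alpha(1/\lambda_q).\tag{2.7}$$

For $q'=(y_q,\omega^jx_q,1/\mu_q)$ and $1\le j\le N$,

$$T_q\hat T_{q'}=A_j(q)^L\Big[\tau_j(t_q)+\frac{\tau_{N-j}(\omega^jt_q)}{\alpha(\lambda_q)}\prod_{i=0}^{j-1}\mathcal Xz(\omega^it_q)\Big].\tag{2.8}$$

The scalars $A_j$ are independent of $L$, and

$$A_N(q)=N\,\frac{(1-x_q/y_p)(1-y_q/y_{p'})}{(1-x_q^N/y_p^N)(1-y_q^N/y_{p'}^N)}.$$

We need the entries of $\tau_2$ only when $x_p=x_{p'}=0$. Then the $\tau_2$ weights in [4, section 1.3] give

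$$\tau_2(-y_py_{p'}t/\omega)=\sum_{S\subset\mathbb Z_L}(\mu_p\mu_{p'}t)^{|S|}\prod_{J,J+1\notin S}(1+tZ_JZ^\dagger_{J+1})\prod_{J\in S}X_J.\tag{2.9}$$

We triangularize the commuting family once, and speak of its joint eigenvalues.

### 2.2. A T-system with nonnegative coefficients

From now on $0<|\lambda_p|<1$, $y_p$ is the principal root in (2.1), and

$$p'=(x_p^*/\omega,\;y_p^*,\;\mu_p^*),\tag{2.10}$$

where the star denotes complex conjugation. Write $F^\pm(t)=F(\varpi^{\pm1}t)$ and define

$$D_j(t)=\tau_{j+1}(-\varpi^{-j-1}t),\qquad\delta(t)=z(-t/\varpi),\qquad\Delta_j(t)=\prod_{i=1}^j\delta(\varpi^{j+1-2i}t).\tag{2.11}$$

For real $t$ we have $\delta(t)=\big(|\mu_p|\,|t+\varpi t_p|/|y_p|^2\big)^{2L}\ge0$, and therefore $\Delta_j(t)\ge0$. For $t>0$ let $\lambda\in(0,k')$ solve

$$k'(\lambda+1/\lambda)=1+k'^2+k^2t^N,\tag{2.12}$$

and put $a=\alpha(\lambda)>0$ and $\bar a=\alpha(1/\lambda)\ge0$. Then $a\bar a=\delta(-t)\Delta_{N-1}(t)$.

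In the sector $\mathcal X=1$, equations (2.6) and (2.7) become, for $t>0$,

$$\begin{aligned}D_j^+D_j^-&=D_{j-1}D_{j+1}+\Delta_j\qquad(1\le j\le N-2),\\ D_{N-1}^+D_{N-1}^-&=\delta(-t)D_{N-2}^2+(a+\bar a)D_{N-2}+\Delta_{N-1},\end{aligned}\tag{2.13}$$

with $D_0=1$. In the other sectors $\delta$ and $\Delta_j$ acquire factors of modulus one.

Let $\Sigma$ be the sector $|\arg t|\le\pi/N$, including $0$ and $\infty$. Convolutions are taken in the variable $\log t$. If $F$ is holomorphic in $\Sigma$ with polynomial growth, the Poisson–Jensen formula gives, on the positive axis,

$$\log|F|\le s*\log|F^+F^-|.\tag{2.14}$$

For rational $F$, equality holds exactly when $F$ has no zero in the interior of $\Sigma$.

We shall also use

$$B_j(t)=\prod_{i=1}^j(1+\varpi^{j+1-2i}t),\qquad B_N=1+t^N.$$

For $j<N$ the polynomial $B_j$ has no zero in $\Sigma$, and $B_j^+B_j^-=B_{j-1}B_{j+1}$. Thus

$$\log B_j=s*\log(B_{j-1}B_{j+1})\qquad(1\le j<N).\tag{2.15}$$

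By the $q$-binomial theorem the coefficients of $B_j$ are nonnegative, so $B_j(t)\ge\max(1,t^j)$ for $t>0$.

## 3. The largest eigenvalue

### 3.1. A monotone contraction

Let $b_j,c_0,c_1,c_2$ be bounded nonnegative functions with $\inf c_1>0$. For $r=(r_1,\dots,r_{N-1})$ and $r_0=0$, define

$$\begin{aligned}\Phi_j(r)&=s*\log(e^{r_{j-1}+r_{j+1}}+b_j)\qquad(1\le j\le N-2),\\ \Phi_{N-1}(r)&=s*\log(c_2e^{2r_{N-2}}+c_1e^{r_{N-2}}+c_0).\end{aligned}\tag{3.1}$$

**Lemma.**

- (a) *$\Phi$ has a unique bounded real fixed point $\hat r$. For bounded real $r$, $\|r-\hat r\|_\infty\le C_N\|r-\Phi(r)\|_\infty$, where $C_N$ depends only on $N$.*
- (b) *If $r$ is bounded above, possibly taking the value $-\infty$, and $r\le\Phi(r)$, then $r\le\hat r$.*
- (c) *$\hat r$ depends continuously on the coefficients, both under uniform and under bounded pointwise convergence, while $c_1$ stays bounded away from zero.*

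*Proof.* The map is increasing. Changing each $r_j$ by at most $d_j$ changes $\Phi_j$ by at most $(d_{j-1}+d_{j+1})/2$ for $j\le N-2$, and changes $\Phi_{N-1}$ by at most $d_{N-2}$. With $\psi=\pi/(2N-2)$, it follows that $\Phi$ contracts the norm $\max_j\|r_j\|_\infty/\sin j\psi$ by the factor $\cos\psi$. This gives (a).

For (b), choose a constant $\bar r\ge r$. Then $r\le\Phi^n(\bar r)\to\hat r$. For (c), each iterate $\Phi^n(0)$ has the stated continuity, and the iterates converge uniformly. ∎

The system (1.4) has the form (3.1), so the first assertion of theorem 1 follows.

Suppose that positive functions $\mathcal B_0=1,\mathcal B_1,\dots,\mathcal B_N$ satisfy (2.15), with $\mathcal B_j$ comparable to $(1+t)^{jL}$. Dividing (2.13) by $\mathcal B_{j-1}\mathcal B_{j+1}$ produces the coefficients

$$b_j=\frac{\Delta_j}{\mathcal B_{j-1}\mathcal B_{j+1}},\quad c_0=\frac{\Delta_{N-1}}{\mathcal B_{N-2}\mathcal B_N},\quad c_1=\frac{a+\bar a}{\mathcal B_N},\quad c_2=\frac{\delta(-t)\mathcal B_{N-2}}{\mathcal B_N}.\tag{3.2}$$

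By uniqueness, the functions $\mathcal B_je^{\hat r_j}$ do not depend on the choice of the $\mathcal B_j$.

### 3.2. The $\tau_j$ matrices

**Proposition 1.** *There is a joint eigenvalue with $\mathcal X=1$ for which $D_j=\mathcal B_je^{\hat r_j}$ on $t>0$, for $1\le j<N$. For this eigenvalue, $|D_j|$ is comparable to $(1+|t|)^{jL}$ throughout $\Sigma$. Every joint eigenvalue $D_j'$ satisfies $|D'_j(t)|\le D_j(t)$ for $t>0$.*

*Proof.* Take $\mathcal B_j=B_j^L$. For any joint eigenvalue, $R_j=D'_j/B_j^L$ is holomorphic inside $\Sigma$ and continuous on $\Sigma$. By (2.13), (2.14) and the triangle inequality, $\log|R|\le\Phi(\log|R|)$. Part (b) of the lemma gives $|R_j|\le e^{\hat r_j}$.

To show that this bound is attained, we deform the parameters while keeping (2.10). First move $\lambda_p$ to $k'$ inside the punctured unit disc, so that $x_p$ becomes $0$. Then let $k'$ decrease to $0$, keeping $x_p=0$. The matrices $\tau_j$ and the coefficients (3.2) are continuous along this path.

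Call a point of the path *good* if some eigenvalue with $\mathcal X=1$ has $R_j=e^{\hat r_j}$ on $t>0$ for all $j$. The good points form a closed set. The endpoint $k'=0$ is good: by (2.9), the sum of the $N$ aligned configurations has $D_1=(1+t)^L$ and $R_j=1$, while $\delta=0$ and $a+\bar a=B_N^L$.

At a good point $R_j$ is real on the positive axis. So $|R_j^\pm|^2=R_j^+R_j^-$, which is bounded below by (2.13). Moreover, equality holds in (2.14). Hence $R_j$ has no zero anywhere in $\Sigma$.

At nearby points of the path there is a nearby joint eigenvalue with $\mathcal X=1$. Its $R_j$ are uniformly close to the old ones on $\Sigma$, and so they have bounded holomorphic logarithms $r_j$. Poisson's formula and (2.13) give $r=\Phi(r)$, with $r$ possibly complex.

The derivative bounds in the lemma change arbitrarily little in a small complex ball around the old fixed point. Thus $\Phi$ has at most one fixed point in that ball. The ball contains the new real fixed point, which therefore equals $r$.

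The good points are thus also open, and the whole path is good. ∎

### 3.3. The chiral Potts transfer matrix

Let $\mathcal A$ be the $\lambda$-sphere cut along $[0,k']$ and $[1/k',\infty]$. We regard it as a set of rapidities by taking principal roots $x$ and $y$. The map $\lambda\mapsto t$ identifies $\lambda$ with $1/\lambda$ and covers the sector $\Sigma$ twice. For the eigenvalue of proposition 1, put

$$m_+=\log\big(1+\delta(-t)D_{N-2}/a\big),\qquad m_-=\log\big(D_{N-2}+\Delta_{N-1}/a\big).\tag{3.3}$$

**Proposition 2.** *Let $q\in\mathcal A$ with $|\lambda_q|=1$, and write $t=t_qe^\theta$. The spectral radius of $V_q$ satisfies*

$$\log\operatorname{spr}V_q=L\,C(p,q)+\int(m_+\,dn_++m_-\,dn_-),\qquad dn_\pm=s(\theta)\,d\theta\mp\frac{\operatorname{Im}\lambda_q}{\pi|\lambda-\lambda_q|^2}\,|d\lambda|,\tag{3.4}$$

*where $\lambda$ is given by (2.12) and $C(p,q)$ is independent of $L$.*

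*Proof.* On $\mathcal A$ we have $|\arg x|,|\arg y|\le\pi/N$, while $|\arg y_p|<\pi/2N$. So no denominator in (2.2) vanishes for $n<N$. The weights also stay bounded as $\lambda\to0$ or $\infty$. Every eigenvalue of $V$ is therefore a bounded holomorphic function on $\mathcal A$.

Let $\Lambda$ be an eigenvalue of $V$ belonging to the joint eigenvalue of proposition 1. Equations (2.4) and (2.8), with $j=N$, give

$$\Lambda(\lambda)\Lambda(1/\lambda)=\big[A_N(\lambda)A_N(1/\lambda)\big]^LD_{N-1}(t)^2.$$

Here $|A_N|$ is comparable to $(1+|t|)^{1-N}$. By proposition 1 the right side is bounded away from zero, and hence so is $\Lambda$.

Let $\lambda^\circ=1/\lambda^*$ be the reflection in the unit circle. On the lower edge of $(0,k')$ it maps $(x,y)$ to $(y,\omega x)$. On the upper edge it maps $(x,y)$ to $(y,\omega^{-1}x)$. We can thus apply (2.4) and (2.8), with $j=1$ and $j=N-1$ respectively. This gives

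$$\log|\Lambda(\lambda)\Lambda(\lambda^\circ)|=L\,\chi_\pm+2m_\pm,\tag{3.5}$$

with $+$ on the lower edges of both cuts and $-$ on the upper edges. The functions $\chi_\pm$ depend neither on $L$ nor on the eigenvalue.

For any other eigenvalue $\Lambda'$, the bound $|D'_{N-2}|\le D_{N-2}$ shows that the left side of (3.5) can only decrease. Now $\log|(\Lambda'/\Lambda)(\lambda)|+\log|(\Lambda'/\Lambda)(\lambda^\circ)|$ is subharmonic and bounded above, so it is nonpositive on $\mathcal A$. On the unit circle $\lambda^\circ=\lambda$, and we obtain $|\Lambda'|\le|\Lambda|$ there.

It remains to compute $|\Lambda|$. A superscript $(1)$ will denote the case $L=1$. The function

$$U(\lambda)=\log|\Lambda(\lambda)\Lambda(\lambda^\circ)|-L\log|\Lambda^{(1)}(\lambda)\Lambda^{(1)}(\lambda^\circ)|$$

is bounded and harmonic, with boundary values $2\tilde m_\pm$, where $\tilde m_\pm=m_\pm-Lm^{(1)}_\pm$. Split $U$ into its even and odd parts under $\lambda\mapsto\lambda^*$.

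The even part is invariant under $\lambda\mapsto1/\lambda$. It is thus a harmonic function of $t\in\Sigma$, with value $\tilde m_++\tilde m_-$ on both boundary rays. At $t_q$ it equals $2\int s\,(\tilde m_++\tilde m_-)\,d\theta$.

The odd part vanishes on the real axis outside the cuts. In the lower half-plane it is the Poisson integral of $\tilde m_+-\tilde m_-$ over the two cuts, and these contribute equally when $|\lambda_q|=1$.

Adding the two parts and dividing by two gives (3.4). ∎

## 4. Free energy of the quantum chain

### 4.1. The Trotter limit

Assume first that $k'<1$. Let $\epsilon=\beta/L$ and choose

$$\mu_q=e^{i(\bar\phi-\phi)/N},\qquad\mu_p=\mu_qe^{-\rho_-\epsilon},\tag{4.1}$$

with principal roots $x$ and $y$. Then $x_q^*=y_q$, and (2.2) and (2.10) give

$$\overline W_{p'q}(n)=W_{pq}(n)^*,\qquad W_{p'q}(n)=\overline W_{pq}(n)^*.$$

Reading the partition function of the torus by columns, we obtain

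$$\operatorname{tr}V_q^M=\operatorname{tr}(\mathcal T\mathcal T^\dagger)^L,\qquad\mathcal T(\sigma,\sigma')=\prod_{J=1}^M\overline W_{pq}(\sigma'_J-\sigma_J)\,W_{pq}(\sigma_J-\sigma'_{J+1}).\tag{4.2}$$

By appendix A, for fixed $M$,

$$\mathcal T=1-\tfrac12\epsilon\,(H+Mh_0)+O(\epsilon^2),\qquad h_0=\sum_{n=1}^{N-1}h_n.\tag{4.3}$$

We shall show that the limits in $L$ and $M$ can be interchanged. The trace (4.2) is the $2L$th power of the Schatten $2L$-norm of $\mathcal T$. Inserting or removing one factor $W_{pq}(\sigma_J-\sigma'_{J+1})$ is a map

$$A\mapsto\sum_nv_nZ_J^nAZ_{J+1}^{-n},\qquad\sum_n|v_n|=1+O(\epsilon).$$

It changes the norm by a factor $e^{O(\epsilon)}$ and the trace by a factor $e^{O(\beta)}$.

Removing two such factors splits a ring into a tensor product of two open chains. Hence $F_L(M)=\log\operatorname{tr}V_q^M$ is additive in $M$ up to $O(\beta)$, uniformly for large $L$. So $F_L(M)/M$ converges with error $O(\beta/M)$. Its limit is $\log\operatorname{spr}V_q$, because $\limsup_M|\operatorname{tr}V_q^M|^{1/M}=\operatorname{spr}V_q$. Together with (4.3), this proves

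$$-\beta(f+h_0)=\lim_{L\to\infty}\log\operatorname{spr}V_q.\tag{4.4}$$

### 4.2. Limit of the integral equations

In (3.2) we choose

$$\mathcal B_j=\Big[\Big(\frac{|\mu_p|t_q}{|y_p|^2}\Big)^jB_j(e^\theta)\Big]^L\exp\big(4\pi\beta\cos\phi\;K_j*s\big).\tag{4.5}$$

These functions satisfy (2.15). In appendix A we show that, uniformly in $\theta$,

$$\Delta_j=\mathcal B_{j-1}\mathcal B_{j+1}e^{O(1/L)},\qquad a=\mathcal B_Ne^{\beta e_-+O(1/L)},\qquad\bar a=\mathcal B_Ne^{-\beta e_++O(1/L)},\tag{4.6}$$

and that $dn_\pm=\nu_\pm\,d\theta$. Since $\delta(-t)=a\bar a/\Delta_{N-1}$, the coefficients (3.2) converge uniformly to those of (1.4). By the lemma,

$$m_+\to\ell_+,\qquad m_--\log(\Delta_{N-1}/a)\to\ell_-.$$

The subtracted term is $L$ times a function independent of $L$. Equations (3.4) and (4.4) therefore give

$$-\beta f=\int(\nu_+\ell_++\nu_-\ell_-)\,d\theta+\Psi(\beta),\qquad\Psi(\beta)=\lim_{L\to\infty}L\,\tilde C(\beta/L),$$

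for some function $\tilde C$. The function $\Psi$ is continuous, since the other two terms are. It also satisfies $\Psi(n\beta)=n\Psi(\beta)$ for positive integers $n$, so it is linear.

Its slope is fixed by $\operatorname{tr}H=0$. The calculation in appendix B gives $\Psi=-\beta\gamma_N\cos\phi$. Both sides of (1.5) are continuous up to $k'=1$, which completes the proof of theorem 1.

## 5. Low temperatures

### 5.1. The ground state

Let $g$ solve (1.6), and put

$$G=e_-+g,\qquad\varrho_j=K_j*G\ge0,\qquad\hat\varepsilon=\varepsilon-K*g=e_+-K*G,$$

so that $g=\max(0,-\hat\varepsilon)$. Substituting $r=\beta\varrho$ in the right sides of (1.4) gives

$$\begin{aligned}\Phi_j(\beta\varrho)-\beta\varrho_j&=s*\log\big(1+e^{-\beta(\varrho_{j-1}+\varrho_{j+1})}\big)\qquad(j\le N-2),\\ \Phi_{N-1}(\beta\varrho)-\beta\varrho_{N-1}&=s*\log\big(1+e^{-\beta|\hat\varepsilon|}\big)+s*\log\big(1+e^{-\beta(e_-+K*G)}\big).\end{aligned}\tag{5.1}$$

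These differences lie between $0$ and $\log2$. By the lemma, $0\le r_j-\beta\varrho_j\le C_N$. Hence $T\ell_+\to g$ and $T\ell_-\to e_-+K*G$ uniformly. As $f\to\mathcal E$ for $T\to0$, this proves (1.7).

In case 1 we have $g=0$ and $\inf e_->0$. All the exponents in (5.1) are then below $-c\beta$. Thus $r-\beta\varrho$ and $\mathcal E-f$ are exponentially small.

In case 2 we have $g\ne0$ and $\nu_+>0$, so $\mathcal E<\mathcal E_F$. The limits of $\varepsilon$ at $\mp\infty$ are $2\rho_\pm$, and at least one of them is positive. At that end, taking upper limits in (1.6) and using $\int K<1$ shows that $g\to0$. So $\hat\varepsilon$ is positive there.

Since $\hat\varepsilon\le\varepsilon$ is negative somewhere, the continuously differentiable function $\hat\varepsilon$ has a zero. From $r\ge\beta\varrho$ we now get

$$\mathcal E-f\ge T\int\nu_+\log\big(1+e^{-\beta|\hat\varepsilon|}\big)\,d\theta\ge cT^2.$$

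### 5.2. The phase boundary

If $\bar\phi=0$, then $\rho_\pm=k$ and $e_+e_-=N^2k^2$. Thus $e_+\ge Nk\ge e_-$, and $\varepsilon\ge2k$.

If $k'=1$ and $0<\phi<\pi$, one of $\rho_\pm$ vanishes. At the corresponding end $e_+=O(e^{-N|\theta|/2})$, whereas $K*e_-\ge ce^{-|\theta|}$ for $N\ge3$. So $\varepsilon$ is negative at some $\theta$, and this persists for nearby parameters. This proves statement 3.

For the superintegrable chain,

$$\varepsilon=N(w-K*w),\qquad w^2=1+k'^2-2k'\tanh(N\theta/2).$$

Put $\theta_1=(2/N)\log[(1+k')/(1-k')]$. Direct calculation gives

$$2k'\,\partial_{k'}w(\theta)=w(\theta)-\frac{1-k'^2}{w(\theta)}=w(\theta)-w(\theta_1-\theta).$$

Since $K$ is even, it follows that

$$2k'\,\partial_{k'}\varepsilon(\theta)=\varepsilon(\theta)-\varepsilon(\theta_1-\theta).\tag{5.2}$$

Let $m(k')$ be the minimum of $\varepsilon$ on $[-\infty,\infty]$. The right side of (5.2) is nonpositive at a minimum, so the continuous function $m$ is nonincreasing. Also $m(0)=2$ and $m(1)<0$.

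Suppose that $m$ vanished on an interval. Let $\theta$ be a zero of $\varepsilon$ at the left endpoint; it is finite because $\varepsilon(\mp\infty)=2(1\pm k')$. By (5.2), $\varepsilon(\theta)/\sqrt{k'}$ is nonincreasing on the interval. It is also nonnegative, so it vanishes there. But $\varepsilon(\theta)$ is analytic in $k'\in(-1,1)$ and equals $2$ at $k'=0$. This contradiction proves statement 4.

### 5.3. The Fateev–Zamolodchikov point

Here $e_-=\nu_-=0$, $e_+=8\pi s$ and $\nu_+=2s$. Thus

$$\beta^2(\gamma_N-f)=\frac1{2\pi}\int_0^\infty\beta e_+\,\ell_+\,d\theta.\tag{5.3}$$

Shift $\theta$ by $(2/N)\log(4N\beta)$. Then $\beta e_+$ tends pointwise to $d(\theta)=e^{-N\theta/2}$. By the lemma, $r$ tends to the solution of (1.4) with $\beta e_+$ replaced by $d$.

On the range of integration $d/2\le\beta e_+\le d$. Also $\ell_+\le(N-1)e^{-\beta e_+}$, by comparison with the solution $e^{r_j}=j+1$ at $\beta=0$. Dominated convergence shows that (5.3) tends to $(2\pi)^{-1}\int d\,\ell_+$, evaluated on the limiting solution.

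We compute this integral by the standard dilogarithm argument [11]. Put

$$y_j=e^{r_{j-1}+r_{j+1}}\quad(1\le j\le N-2),\qquad y_+=e^{r_{N-2}-d},\qquad y_-=e^{r_{N-2}},$$

and $\ell_a=\log(1+y_a)$ for each of these $N$ indices. Then

$$\log y_a=-\delta_{a,+}\,d+\sum_bI_{ab}\,s*\ell_b,\tag{5.4}$$

where $I$ is the symmetric adjacency matrix of the $D_N$ diagram.

Comparing the solution with its translates, by part (b) of the lemma, shows that it is increasing in $\theta$. Hence each $\ell_a'$ is integrable. The limits at $\pm\infty$ are the unique constant solutions,

$$e^{r_j(+\infty)}=j+1,\qquad e^{r_j(-\infty)}=\frac{\sin[(j+1)\pi/(N+2)]}{\sin[\pi/(N+2)]}.$$

Insert (5.4) into $\sum_a\int[\ell_a(\log y_a)'-\ell_a'\log y_a]$. The convolution terms cancel by symmetry, and the remainder is $N\int d\,\ell_+$. The same sum is a boundary term in Rogers' dilogarithm $\mathrm L$, normalized by $\mathrm L(1)=\pi^2/6$. Therefore

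$$\frac N2\int d\,\ell_+=\sum_a\Big[\mathrm L\Big(\frac1{1+y_a(-\infty)}\Big)-\mathrm L\Big(\frac1{1+y_a(+\infty)}\Big)\Big].\tag{5.5}$$

We use the known identities [22]

$$\sum_{j=2}^{N}\mathrm L\Big(\frac{\sin^2[\pi/(N+2)]}{\sin^2[j\pi/(N+2)]}\Big)=\frac{\pi^2}6\cdot\frac{2(N-1)}{N+2},\qquad\sum_{j=2}^{N-1}\mathrm L(j^{-2})+2\,\mathrm L(N^{-1})=\frac{\pi^2}6.$$

As $y_+(-\infty)=0$, the right side of (5.5) is $(\pi^2/6)\cdot2(N-1)/(N+2)$. This proves theorem 3.

## 6. Baxter's chain as a limit of the $\tau_2$ model

### 6.1. Ground-state energy

Take $x_p=0$ and $\mu_p^2=\kappa$, so that $\kappa^N=k'^2$, and rescale $t$ by $y_p^2$. By (2.9),

$$D_1(t)=1-tH_B+O(t^2).\tag{6.1}$$

Now $\delta=(\kappa t^2)^L$, and $a,\bar a$ are the $L$th powers of the larger and smaller roots of

$$x^2-[1+(1+\kappa^N)t^N]\,x+\kappa^Nt^{2N}=0.$$

The relations (2.13) are polynomial in $\kappa$, so the proof of proposition 1 applies on all of $0\le\kappa\le1$. Let $1-tE_L+O(t^2)$ be the eigenvalue $D_1$ that it provides. Then $E_L$ is real. Letting $t\downarrow0$ in $|D'_1|\le D_1$ shows that no eigenvalue of $H_B$ has smaller real part.

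In (3.2) we choose $\log\mathcal B_j=L\langle\log B_j(t\xi)\rangle$, with $t=e^\theta$. Jensen's formula gives $\mathcal B_N=a$ and $\langle\log\xi\rangle=0$. Hence $\mathcal B_j\ge\max(1,t^{jL})$, and

$$0\le b_j=\frac{\Delta_j}{\mathcal B_{j-1}\mathcal B_{j+1}}\le\min(1,t^{2L})\qquad(1\le j<N).\tag{6.2}$$

Since $B_N(t)/B_{N-2}(t)=|1-\varpi t|^2$, we have $c_2=e^{-L\varepsilon}$, with $\varepsilon$ as in (1.11). The last equation of the system factorizes:

$$r_{N-1}=s*\big[r_N+\log(e^{r_{N-2}}+b_{N-1})\big],\qquad r_N:=\log(1+e^{r_{N-2}-L\varepsilon}).$$

By part (b) of the lemma, $r\ge0$. We may thus write

$$r_j=s*(r_{j-1}+r_{j+1}+l_j),\qquad0\le l_j\le b_j\qquad(1\le j<N).$$

Solving this linear system gives $r_1=K_1*r_N+\sum_jK_{N-j}*l_j$. The coefficient of $t$ in $\log D_1$ as $t\to0$ now yields

$$E_L=-L\langle\xi\rangle-\frac1\pi\int\Big[\sin\frac\pi N\;r_N+\sum_{j=1}^{N-1}\sin\frac{j\pi}N\;l_j\Big]e^{-\theta}d\theta.\tag{6.3}$$

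By (6.2), the terms with $l_j$ contribute $O(1)$. As in section 5.1, the functions $LK_j*g$ solve the system up to a bounded error. So $r_N/L\to g$ uniformly. Also $r_N\le(Ct)^{2L}$ for small $t$. We can therefore divide (6.3) by $L$ and pass to the limit, obtaining (1.10).

Finally, $|e^{-\theta}-\varpi\xi|\ge\xi\sin(\pi/N)$ gives $\varepsilon\ge\log[\sin^2(\pi/N)/\kappa]$. For $\kappa=1$ and $N\ge3$, the average $\langle1/\xi\rangle$ is finite, and

$$e^\theta\varepsilon(\theta)\to-2\cos(\pi/N)\langle1/\xi\rangle<0\qquad(\theta\to\infty).$$

Thus $\varepsilon$ takes negative values at and near $\kappa=1$. This proves theorem 4.

### 6.2. Summary

For conjugate vertical rapidities, the T-system of the $\tau_2$ model takes the form (2.13), with nonnegative coefficients. We showed that its positive solution is an eigenvalue which dominates all others, and that it determines the spectral radius (3.4) of the chiral Potts transfer matrix.

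In the Trotter limit this gave the free energy (1.5) of the Hermitian chain. At low temperature only one species of excitation can condense, and the sign of its energy $\varepsilon$ separates the massive and massless phases. The same equation (1.6) accounts for the dependence of Baxter's chain on its boundary conditions.

As checks, $\gamma_2=-4/\pi$ and $\gamma_3=-4/\pi-8/(3\sqrt3)$ are the known energies of the critical Ising and three-state Potts chains.

We have characterized the phases by their energy and low-temperature free energy. We have not proved that the Fermi sea is always a single interval, and we have not computed the incommensurate wave vector of the correlations.

## Appendix A. Expansions near $p=q$

For the rapidities (4.1), the condition $\cos\phi=k'\cos\bar\phi$ gives $1-k'/\lambda_q=-i\rho_-e^{i\phi}$. Hence

$$x_q/y_q=e^{i(2\phi-\pi)/N},\qquad k^2t_q^N=\rho_-^2,\qquad k'\operatorname{Im}\lambda_q=-\rho_-\cos\phi.\tag{A.1}$$

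Up to $O(\epsilon^2)$,

$$\log\frac{x_p}{x_q}=-i\epsilon k'e^{-i\bar\phi},\qquad\log\frac{y_p}{y_q}=-i\epsilon k'e^{i\bar\phi},\qquad\log\frac{t_p}{t_q}=-2i\epsilon\cos\phi.\tag{A.2}$$

To this order, for $1\le n<N$,

$$\overline W_{pq}(n)=\Big(\frac{\mu_q^2x_q}{y_q}\Big)^n\frac{\omega^n}{1-\omega^n}\log\frac{x_p}{x_q}=\tfrac12\epsilon\,\bar h_n.$$

Similarly, for $\phi\ne\pi/2$,

$$\log\frac{W_{pq}(n)}{W_{pq}(n-1)}=\text{const}+\frac{2i\epsilon\cos\phi}{1-\omega^nx_q/y_q}=\tfrac12\epsilon\sum_{m=1}^{N-1}h_m(1-\omega^{-m})\,\omega^{mn}.$$

The second equality is a discrete Fourier expansion, whose constant term vanishes by periodicity. Thus $\log W_{pq}(n)=\frac12\epsilon\sum_mh_m(\omega^{mn}-1)$. By continuity this also holds at $\phi=\pi/2$, and (4.3) follows.

From (2.12) and (A.1) we find

$$\frac{k'|\lambda-\lambda_q|^2}{\lambda}=\rho_-^2(1+e^{N\theta}),\qquad k'(1/\lambda-\lambda)=\rho_-(1+e^{N\theta})\,w.\tag{A.3}$$

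Differentiating (2.12) then gives

$$-\frac{\operatorname{Im}\lambda_q}{\pi|\lambda-\lambda_q|^2}\Big|\frac{d\lambda}{d\theta}\Big|=\frac{N\cos\phi}{4\pi w\cosh^2(N\theta/2)}=\frac{\nu_+-\nu_-}2,$$

so that $dn_\pm=\nu_\pm\,d\theta$.

Let $P_j$ be the first factor in (4.5), so that $\mathcal B_j=P_j\exp(4\pi\beta\cos\phi\,K_j*s)$. By (2.5) and (A.3),

$$\sqrt{a\bar a}=\Big[\frac{|\lambda_p|\,|t^N+t_p^N|}{|y_p|^{2N}}\Big]^L=P_Ne^{O(1/L)},\qquad\sqrt{\frac a{\bar a}}=\Big|\frac{1-\lambda_p\lambda}{\lambda-\lambda_p}\Big|^L=e^{N\beta w+O(1/L)}.$$

The first estimate uses that $\log(t_p/t_q)$ is imaginary to first order. In $\Delta_j$ the first-order terms telescope, giving

$$\log\frac{\Delta_j}{P_{j-1}P_{j+1}}=-2i\beta\cos\phi\Big[\frac1{1+\varpi^{-j}e^\theta}-\frac1{1+\varpi^je^\theta}\Big]+O(1/L)=4\pi\beta\cos\phi\;K_j+O(1/L).$$

All the errors are uniform in $\theta$, as no denominator vanishes for $0\le\lambda\le k'$ and $j<N$. These formulae prove (4.6).

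## Appendix B. The constant $\gamma_N$

At $\beta=0$ we have $e^{r_j}=j+1$ and $\ell_\pm=\log N$. Since $\operatorname{tr}H=0$, we also have $-\beta f=\log N+O(\beta^2)$. So $-\Psi(\beta)/\beta$ is the derivative at $\beta=0$ of

$$\int(\nu_+\ell_++\nu_-\ell_-)=r_{N-1}(0)+\tfrac12\int(\nu_+-\nu_-)(\ell_+-\ell_-).\tag{B.1}$$

The derivative of the last term is

$$-\frac{N-1}N\int s\,(e_+-e_-)=-\frac{2(N-1)}{\pi}\cos\phi.$$

Let $v_j(x)$ be the Fourier transform of $\partial_\beta r_j$ at $\beta=0$, in the variable $x$ used after (1.2). Linearizing (1.4) gives $v_0=0$ and

$$2\cosh x\;v_j=\frac{j(j+2)}{(j+1)^2}(v_{j-1}+v_{j+1}),\qquad2\cosh x\;v_{N-1}=\frac{N-1}N\Big(2v_{N-2}-\frac{4\pi\cos\phi}{\cosh x}\Big).$$

As can be checked by substitution, the solution is

$$v_j=-\frac{4\pi\cos\phi}{\sinh2x\,\sinh x\,\sinh Nx}\Big[\sinh x\,\cosh(j+1)x-\frac{\cosh x\,\sinh(j+1)x}{j+1}\Big].$$

Therefore

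$$\partial_\beta r_{N-1}(0)=\frac N{2\pi^2}\int v_{N-1}\,dx=-\frac{2\cos\phi}\pi\int_{-\infty}^\infty\frac{N\coth Nx-\coth x}{\sinh2x}\,dx.$$

The two contributions add up to $\gamma_N\cos\phi$.
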